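\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}

\begin{document}

\title[The essential norm of a weighted composition operator]{A short proof of the
essential norm estimate for weighted composition operators on BMOA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laitila and Lindstr\"om estimated the norm and the essential norm of the operator
$f\mapsto\psi\cdot(f\circ\varphi)$ on $BMOA$ by means of the functions $\psi\varphi^n$
and a logarithmically weighted oscillation of $\psi$. We derive both estimates from one
inequality, which is obtained by dividing out a Blaschke factor and applying the
Cauchy--Schwarz inequality. The proof uses only textbook facts about $BMOA$.
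\end{abstract}

\maketitle

\section{Introduction}

Fix an analytic function $\psi$ on the open unit disc $\D$ and an analytic map
$\varphi\colon\D\to\D$. They determine the weighted composition operator
$W=W_{\psi,\varphi}$, given by
\[
Wf=\psi\cdot(f\circ\varphi).
\]
The purpose of this note is to give a short proof of the known two-sided estimate for
the essential norm of $W$ on $BMOA$.

Let $m$ be normalized arc length on $\partial\D$, and identify functions in the Hardy
space $H^p$ with their boundary values. For $a\in\D$ and $f\in H^p$, $1\le p<\infty$,
put $\sigma_a(z)=(a-z)/(1-\overline az)$ and
\[
\|f\|_{p,a}=\|f\circ\sigma_a\|_{H^p}
=\left(\int_{\partial\D}|f(\zeta)|^p\,\frac{1-|a|^2}{|\zeta-a|^2}\,dm(\zeta)\right)^{1/p}.
\]
We write $\gamma_p(f,a)=\|f-f(a)\|_{p,a}$ and $\gamma=\gamma_2$. The space $BMOA$
consists of the $f\in H^2$ for which $\|f\|_*=\sup_{a\in\D}\gamma(f,a)$ is finite, and
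it is normed by $\|f\|=|f(0)|+\|f\|_*$. Its subspace $VMOA$ is defined by the condition
$\gamma(f,a)\to0$ as $|a|\to1$. The estimates below involve the functions
\[
L(a)=\log\frac{2}{1-|a|^2},\qquad \beta(a)=L(\varphi(a))\,\gamma(\psi,a).
\]

Laitila \cite{Lai} characterized boundedness and compactness of $W$ on $BMOA$, and
estimated its norm, using $\beta$ and the further quantity
$\alpha(a)=|\psi(a)|\,\|\sigma_{\varphi(a)}\circ\varphi\|_{2,a}$. For $\psi=1$, Wulan,
Zheng and Zhu \cite{WZZ} showed that compactness is equivalent to
$\|\varphi^n\|_*\to0$, and Galindo, Laitila and Lindstr\"om \cite{GLL} turned this into
an essential norm estimate. Colonna \cite{Col} found boundedness and compactness
criteria for $W$ in terms of $\psi\varphi^n$ and $\beta$. Their quantitative forms,
Theorems \ref{thm1} and \ref{thm2} below, are due to Laitila and Lindstr\"om \cite{LL}.

The proof in \cite{LL} relies on the norm estimate of \cite{Lai} and on a refinement of
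Littlewood's inequality which produces the factor $\alpha(a)$. It treats the regions
$|\varphi(a)|>r$ and $|\varphi(a)|\le r$ by different methods, and in the second region
it splits the circle along level sets of $\sigma_{\varphi(a)}\circ\varphi\circ\sigma_a$.
Later work includes further essential norm estimates \cite{LiLiu}, the equivalence of
compactness and weak compactness \cite{LLN}, and extensions to weighted $BMOA$ spaces
\cite{Nor}. The recent treatment of differences of composition operators in \cite{SZ}
also uses the refined Littlewood inequality.

We denote by $\|W\|_{e,X}$ the distance from $W$ to the compact operators on $X$. The
notation $A\lesssim B$ means $A\le CB$ with an absolute constant $C$, and $A\asymp B$
means that both $A\lesssim B$ and $B\lesssim A$ hold. An upper limit as
$|\varphi(a)|\to1$ is taken to be $0$ if $\sup_\D|\varphi|<1$. These are the two
results to be proved.

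\begin{theorem}[\cite{LL}]\label{thm1}
The operator $W$ is bounded on $BMOA$ exactly when the right-hand side below is finite,
and then
\[
\|W\|\asymp|\psi(0)|L(\varphi(0))+\sup_{n\ge0}\|\psi\varphi^n\|_*+\sup_{a\in\D}\beta(a).
\]
\end{theorem}

\begin{theorem}[\cite{LL}]\label{thm2}
If $W$ is bounded on $BMOA$, then
\[
\|W\|_{e,BMOA}\asymp\limsup_{n\to\infty}\|\psi\varphi^n\|_*
+\limsup_{|\varphi(a)|\to1}\beta(a).
\]
\end{theorem}

The argument also covers $VMOA$. This gives the following comparison, which was obtained
in \cite{LL} from a theorem on essential norms of adjoints.

\begin{corollary}\label{cor}
If $W$ is bounded on $VMOA$, then it is bounded on $BMOA$, and
$\|W\|_{e,VMOA}\asymp\|W\|_{e,BMOA}$.
\end{corollary}

Our proof rests on one observation. If $b=\varphi(a)$ and $f-f(b)=\sigma_bh$, then
\[
\psi\cdot(f\circ\varphi-f(b))=(W\sigma_b)\cdot(h\circ\varphi).
\]
The first factor on the right vanishes at $a$, so its size with respect to
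$\|\cdot\|_{p,a}$ is an oscillation, and this is controlled by the seminorms
$\|\psi\varphi^n\|_*$. The second factor is handled by the ordinary subordination
principle. To reach the essential norm we move a factor $z^n$ from $f$ into the weight,
which thereby becomes $\psi\varphi^n$. All points $a$ are treated alike, and we need
neither $\alpha$, the refined Littlewood inequality, the level sets, nor any result of
\cite{Lai}.

Several ingredients are borrowed. The Taylor expansion of $\sigma_b$ is used to pass to
the powers of $\varphi$ in \cite{WZZ,Col,GLL,LL}. The splitting \eqref{split}, the
logarithmic test functions, and the combination of H\"older's inequality with the
John--Nirenberg theorem have counterparts in \cite{Lai,LL}. Factoring out a zero before
composing goes back to Littlewood's proof of his principle; see \cite{Sha93}. Bounding
an essential norm by means of functions with a zero of high order is a device of Shapiro
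\cite{Sha87}.

Section \ref{sec2} recalls the classical tools and proves the basic inequality. The two
theorems are deduced from it in Sections \ref{sec3} and \ref{sec4}.

\section{Preliminary results}\label{sec2}

We use four classical facts.

\begin{lemma}\label{classical}
Let $f\in BMOA$ and $a\in\D$.
\begin{enumerate}
\item[(i)] $|f(a)|\lesssim L(a)\|f\|$.
\item[(ii)] $f\in H^4$ and $\gamma_4(f,a)\lesssim\|f\|_*$.
\item[(iii)] If $\tau\colon\D\to\D$ is analytic and $h\in H^p$, then
$\|h\circ\tau\|_{p,a}\le\|h\|_{p,\tau(a)}$. In particular,
$\|f\circ\tau\|_*\le\|f\|_*$.
\item[(iv)] The dual of $VMOA$ is $H^1$, with equivalent norms, under the pairing
$\langle g,h\rangle=\lim_{r\to1}\sum_{j\ge0}\hat g(j)\overline{\hat h(j)}\,r^j$.
\end{enumerate}
\end{lemma}

Part (i) follows on integrating $(1-|z|^2)|f'(z)|=|(f\circ\sigma_z)'(0)|\le\|f\|_*$.
Part (ii) is the conformally invariant form of the John--Nirenberg theorem; for this and
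for (iv), see \cite{Gar,Gir,Zhu}. Part (iii) is Littlewood's subordination principle
\cite[Theorem 1.7]{Dur} for the map $\sigma_{\tau(a)}\circ\tau\circ\sigma_a$, which
fixes $0$.

We also need the identity
\begin{equation}\label{garsia}
\gamma(f,a)^2=\|f\|_{2,a}^2-|f(a)|^2,\qquad f\in H^2,
\end{equation}
which expresses the orthogonality of $f\circ\sigma_a-f(a)$ to the constants. It gives
$\gamma(z^n,a)^2=1-|a|^{2n}$, and hence $\|z^n\|=1$ for all $n\ge0$.

Besides the monomials, our test functions are
\[
\ell_{b,k}(z)=\log\frac1{1-(\overline bz)^k},\qquad b\in\D,\ k\ge1.
\]
They are analytic on the closed disc and so lie in $VMOA$. The function $\log(1-z)$ has
bounded imaginary part and therefore belongs to $BMOA$; let $c=\|\log(1-z)\|_*$. Lemma
\ref{classical}(iii) and the inequality $1-|b|^{2k}\le k(1-|b|^2)$ show that
\begin{equation}\label{test}
\|\ell_{b,k}\|\le c,\qquad \ell_{b,k}(b)\ge L(b)-\log(2k).
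\end{equation}

From now on $b$ stands for $\varphi(a)$, and
\[
M_n=\sup_{j\ge n}\|\psi\varphi^j\|_*.
\]
For the rest of this section we assume $M_0<\infty$. This holds whenever $W$ is bounded,
since $\psi\varphi^j=Wz^j$. For $f\in BMOA$ we have
\begin{equation}\label{split}
Wf-(Wf)(a)=f(b)\,(\psi-\psi(a))+\psi\cdot(f\circ\varphi-f(b)),
\end{equation}
where both terms lie in $H^2$ because $\psi,f\circ\varphi\in H^4$. By the triangle
inequality,
\begin{equation}\label{main}
\bigl|\gamma(Wf,a)-|f(b)|\,\gamma(\psi,a)\bigr|\le R(f,a),
\end{equation}
where $R(f,a)=\|\psi\cdot(f\circ\varphi-f(b))\|_{2,a}$. It remains to bound this
remainder, and the next lemma is the basic inequality.

\begin{lemma}\label{key}
For $f\in BMOA$, $a\in\D$ and $n\ge0$,
\[
\|\psi\varphi^n\cdot(f\circ\varphi-f(b))\|_{2,a}\lesssim M_n\,\gamma_4(f,b)
\lesssim M_n\|f\|_*.
\]
In particular, $R(f,a)\lesssim M_0\|f\|_*$.
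\end{lemma}

\begin{proof}
Write $f-f(b)=\sigma_bh$. As $\sigma_b$ is a Blaschke factor, $h\in H^4$ and
$\|h\|_{4,b}=\gamma_4(f,b)$. Let $G=\psi\varphi^n\cdot(\sigma_b\circ\varphi)$. Then
\[
G=b\,\psi\varphi^n-(1-|b|^2)\sum_{j\ge1}\overline b^{\,j-1}\psi\varphi^{n+j},
\]
and the moduli of the coefficients add up to $1+2|b|$. Thus the series converges
absolutely in $BMOA$, and $\|G\|_*\le3M_n$. Since $G(a)=0$, Lemma \ref{classical}(ii)
gives $\|G\|_{4,a}=\gamma_4(G,a)\lesssim M_n$. The function to be estimated is
$G\cdot(h\circ\varphi)$. By the Cauchy--Schwarz inequality and Lemma
\ref{classical}(iii),
\[
\|G\cdot(h\circ\varphi)\|_{2,a}\le\|G\|_{4,a}\|h\circ\varphi\|_{4,a}
\lesssim M_n\|h\|_{4,b}=M_n\,\gamma_4(f,b).
\]
The second inequality in the statement is Lemma \ref{classical}(ii).
\end{proof}

For $k\ge1$, let $U_k$ be the set of $f\in BMOA$ with $\|f\|\le1$ that vanish to order
at least $k$ at the origin. The first assertion below is a case of the known fact that
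division by an inner factor does not increase $\|\cdot\|_*$; see \cite[Section 2]{Dya}.

\begin{lemma}\label{divide}
If $f\in U_k$ and $0\le n\le k$, then $g=f/z^n$ satisfies $\|g\|_*\le1$ and
$|g(w)|\lesssim|w|^{k-n}L(w)$ for $w\in\D$.
\end{lemma}

\begin{proof}
We have $g\in H^2$, with $|g|=|f|$ on $\partial\D$ and $|g|\ge|f|$ in $\D$. So
\eqref{garsia} gives $\|g\|_*\le\|f\|_*\le1$. This applies in particular to $h=f/z^k$,
for which also $|h(0)|\le\|h\|_{H^2}=\|f\|_{H^2}\le1$. Hence $|h(w)|\lesssim L(w)$ by
Lemma \ref{classical}(i), and $g=z^{k-n}h$.
\end{proof}

On $U_k$, for large $k$, the constant $M_0$ in the bound for $R$ can be improved.

\begin{lemma}\label{tail}
The decreasing sequence $\varepsilon_k=\sup\{R(f,a): f\in U_k,\ a\in\D\}$ satisfies
\[
\lim_{k\to\infty}\varepsilon_k\lesssim\limsup_{n\to\infty}\|\psi\varphi^n\|_*.
\]
\end{lemma}

\begin{proof}
Let $1\le n\le k$ and $f=z^ng\in U_k$. Then
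\[
\psi\cdot(f\circ\varphi-f(b))
=\psi\varphi^n\cdot(g\circ\varphi-g(b))+g(b)\,\psi\cdot(\varphi^n-b^n).
\]
Apply Lemma \ref{key} to each term, the second time with the weight $\psi$ and the
function $z^n$. This yields
\[
R(f,a)\lesssim M_n\|g\|_*+M_0\,|g(b)|\,\gamma_4(z^n,b).
\]
Since $|z^n-b^n|\le2$, we have $\gamma_4(z^n,b)^4\le4\gamma(z^n,b)^2=4(1-|b|^{2n})$.
Lemma \ref{divide} now gives
\[
\varepsilon_k\lesssim M_n+M_0\sup_{w\in\D}|w|^{k-n}L(w)(1-|w|^{2n})^{1/4}.
\]
For fixed $n$, the function $L(w)(1-|w|^{2n})^{1/4}$ is bounded and tends to $0$ as
$|w|\to1$, so the supremum tends to $0$ as $k\to\infty$. Thus
$\lim_k\varepsilon_k\lesssim M_n$, with a constant independent of $n$. Let
$n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

The two halves of the theorem come from the two directions of \eqref{main}.

\begin{lemma}\label{normupper}
If $M_0$ and $\sup_a\beta(a)$ are finite, then $W$ is bounded on $BMOA$ and
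\[
\|W\|\lesssim|\psi(0)|L(\varphi(0))+M_0+\sup_{a\in\D}\beta(a).
\]
\end{lemma}

\begin{proof}
Let $\|f\|\le1$. By \eqref{main} and Lemmas \ref{classical}(i) and \ref{key},
$\gamma(Wf,a)\lesssim\beta(a)+M_0$ for every $a$. Lemma \ref{classical}(i) also gives
$|(Wf)(0)|\lesssim|\psi(0)|L(\varphi(0))$.
\end{proof}

\begin{lemma}\label{normlower}
If $W$ is bounded on $BMOA$, then
\[
|\psi(0)|L(\varphi(0))+M_0+\sup_{a\in\D}\beta(a)\lesssim\|W\|.
\]
\end{lemma}

\begin{proof}
Testing on the monomials gives $M_0\le\|W\|$. Given $a$, take $f=\log2+\ell_{b,1}$, so
that $f(b)=L(b)$ and $\|f\|\lesssim1$. By \eqref{main} and Lemma \ref{key},
\[
\beta(a)\le\gamma(Wf,a)+R(f,a)\lesssim\|W\|.
\]
For $a=0$ the same function gives $|\psi(0)|L(\varphi(0))=|(Wf)(0)|\lesssim\|W\|$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

We repeat the argument of Section \ref{sec3} with $U_k$ in place of the unit ball, and
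with Lemma \ref{tail} in place of Lemma \ref{key}. Assume that $W$ is bounded on
$BMOA$, so that $M_0$ and $\sup_a\beta(a)$ are finite, and put
\[
A=\limsup_{n\to\infty}\|\psi\varphi^n\|_*,\qquad B=\limsup_{|\varphi(a)|\to1}\beta(a).
\]

\begin{lemma}\label{esslower}
We have $A+B\lesssim\|W\|_{e,BMOA}$.
\end{lemma}

\begin{proof}
Any sequence $f_k\in U_k\cap VMOA$ tends weakly to $0$ in $VMOA$. This follows from
Lemma \ref{classical}(iv), because the polynomials are dense in $H^1$ and $f_k$
annihilates those of degree less than $k$. Hence $\|Kf_k\|\to0$ for every compact
operator $K$ on $BMOA$, and so
\begin{equation}\label{weak}
\limsup_{k\to\infty}\|Wf_k\|\le\|W\|_{e,BMOA}.
\end{equation}
The choice $f_k=z^k$ gives $A\le\|W\|_{e,BMOA}$.

To bound $B$ we may assume $\sup_\D|\varphi|=1$. Choose $a_k$ with $\beta(a_k)\to B$
and with $b_k=\varphi(a_k)$ so close to the circle that $L(b_k)\ge2\log(2k)$. By
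\eqref{test}, the function $f_k=\ell_{b_k,k}/c$ belongs to $U_k\cap VMOA$ and satisfies
$f_k(b_k)\ge L(b_k)/(2c)$. Thus \eqref{main} gives
\[
\frac{\beta(a_k)}{2c}\le f_k(b_k)\,\gamma(\psi,a_k)\le\|Wf_k\|+\varepsilon_k.
\]
By \eqref{weak} and Lemma \ref{tail},
$B\lesssim\|W\|_{e,BMOA}+A\le2\|W\|_{e,BMOA}$.
\end{proof}

\begin{lemma}\label{essupper}
We have $\|W\|_{e,BMOA}\lesssim A+B$.
\end{lemma}

\begin{proof}
The Fej\'er mean $F_kf=\sum_{j<k}(1-j/k)\hat f(j)z^j$ is an average of rotations of $f$
with respect to a probability measure. Rotations preserve the norm of $BMOA$, so
$\|F_k\|\le1$ by Minkowski's inequality. The de la Vall\'ee Poussin operator
$V_k=2F_{2k}-F_k$ therefore has norm at most $3$. It has finite rank and leaves the
Taylor coefficients of index at most $k$ unchanged. Hence $\frac14(I-V_k)$ maps the unit
ball into $U_k$, and
\[
\|W\|_{e,BMOA}\le\|W-WV_k\|\le4\sup_{f\in U_k}\|Wf\|.
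\]
For $f\in U_k$ we have $|f(w)|\lesssim|w|^kL(w)$ by Lemma \ref{divide}. So \eqref{main}
gives
\[
\|W\|_{e,BMOA}\lesssim|\varphi(0)|^k|\psi(0)|L(\varphi(0))
+\sup_{a\in\D}|\varphi(a)|^k\beta(a)+\varepsilon_k.
\]
Let $k\to\infty$. The first term tends to $0$. The second has limit at most $B$, since
$\beta$ is bounded and $|\varphi|^k\to0$ uniformly on each set $\{|\varphi|\le r\}$ with
$r<1$. The third has limit $\lesssim A$ by Lemma \ref{tail}.
\end{proof}

Lemmas \ref{esslower} and \ref{essupper} prove Theorem \ref{thm2}.

\begin{proof}[Proof of Corollary \ref{cor}]
The test functions in Lemma \ref{normlower} lie in $VMOA$. Its proof therefore shows
that $M_0$ and $\sup_a\beta(a)$ are finite, and $W$ is bounded on $BMOA$ by Lemma
\ref{normupper}. The test functions in Lemma \ref{esslower} also lie in $VMOA$, and the
operators $V_k$ in Lemma \ref{essupper} take values in the polynomials. Both proofs
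thus apply unchanged on $VMOA$, and $\|W\|_{e,VMOA}\asymp A+B\asymp\|W\|_{e,BMOA}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Col} Colonna, F.: Weighted composition operators between $H^\infty$ and BMOA.
Bull. Korean Math. Soc. \textbf{50}, 185--200 (2013)

\bibitem{Dur} Duren, P.L.: Theory of $H^p$ Spaces. Academic Press, New York (1970)

\bibitem{Dya} Dyakonov, K.M.: ABC-type estimates via Garsia-type norms.
arXiv:1202.1511 (2012)

\bibitem{GLL} Galindo, P., Laitila, J., Lindstr\"om, M.: Essential norm estimates for
composition operators on BMOA. J. Funct. Anal. \textbf{265}, 629--643 (2013)

\bibitem{Gar} Garnett, J.B.: Bounded Analytic Functions, revised first edition.
Springer, New York (2007)

\bibitem{Gir} Girela, D.: Analytic functions of bounded mean oscillation. In: Complex
Function Spaces (Mekrij\"arvi, 1999), Univ. Joensuu Dept. Math. Rep. Ser. 4,
pp. 61--170 (2001)

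\bibitem{Lai} Laitila, J.: Weighted composition operators on BMOA. Comput. Methods
Funct. Theory \textbf{9}, 27--46 (2009)

\bibitem{LL} Laitila, J., Lindstr\"om, M.: The essential norm of a weighted composition
operator on BMOA. Math. Z. \textbf{279}, 423--434 (2015); arXiv:1312.1516

\bibitem{LLN} Laitila, J., Lindstr\"om, M., Norrbo, D.: Compactness and weak
compactness of weighted composition operators on BMOA. Proc. Amer. Math. Soc.
\textbf{151}, 1195--1207 (2023)

\bibitem{LiLiu} Li, S., Liu, X.: A note on the essential norm of weighted composition
operators on BMOA. Ann. Funct. Anal. \textbf{7}, 521--528 (2016)

\bibitem{Nor} Norrbo, D.: Compactness and related properties of weighted composition
operators on weighted BMOA spaces. arXiv:2502.05533 (2025)

\bibitem{Sha87} Shapiro, J.H.: The essential norm of a composition operator. Ann. of
Math. (2) \textbf{125}, 375--404 (1987)

\bibitem{Sha93} Shapiro, J.H.: Composition Operators and Classical Function Theory.
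Springer, New York (1993)

\bibitem{SZ} Shi, Y., Zhu, X.: Essential norms of differences of composition operators
on BMOA. arXiv:2612.16960 (2026)

\bibitem{WZZ} Wulan, H., Zheng, D., Zhu, K.: Compact composition operators on BMOA and
the Bloch space. Proc. Amer. Math. Soc. \textbf{137}, 3861--3868 (2009)

\bibitem{Zhu} Zhu, K.: Operator Theory in Function Spaces. Marcel Dekker, New York
(1990)

\end{thebibliography}

\end{document}
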